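\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\OO}{\mathscr O}
\newcommand{\NN}{\mathscr N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Rigid rational curves on point blowups of $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rational curves of canonical degree zero on the blowup of $\PP^3$ at any number of very general points. We show that there are finitely many in each degree, and we determine their classes by an explicit criterion. Every class which occurs contains a smooth rational curve with normal bundle $\OO(-1)^{\oplus 2}$. This solves, for $\PP^3$, the problem of Dumitrescu and Miranda of deciding which classes contain $(-1)$-curves.
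\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}
Let $X$ be the blowup of complex projective space $\PP^3$ at $r$ very general points $p_1,\dots,p_r$. We write $c=(d;m_1,\dots,m_r)$ for the curve class which has degree $d$ on a plane and degree $m_i$ on the $i$th exceptional divisor. Exponents denote repeated entries, and zeros are usually omitted. Points of multiplicity zero may be added or removed at will, so we assume $r\geq 4$. Rational curves are always reduced and irreducible, but may be singular.

The expected dimension of the space of rational curves of class $c$ is $-K_X\cdot c=2(2d-\sum m_i)$. We are interested in the \emph{$K$-trivial} classes, for which $\sum m_i=2d$. A \emph{$(-1)$-curve} on $X$ is a smooth rational curve with normal bundle $\OO(-1)^{\oplus2}$. As on a Calabi--Yau threefold, the dimension count neither prevents $K$-trivial curves from moving nor guarantees that they exist. Our first result is the analogue for $X$ of the finiteness conjecture of Clemens.

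\begin{thm}\label{finite}
Every rational curve $C\subset X$ satisfies $K_X\cdot C\leq 0$. Moreover:
\begin{enumerate}
\item there are finitely many $K$-trivial rational curves of each degree;
\item two $K$-trivial rational curves with nonproportional classes are disjoint;
\item a $K$-trivial rational curve of degree $d>1$ has $2m_i<d$ for all $i$.
\end{enumerate}
\end{thm}

Dumitrescu and Miranda raise the problem of deciding which $K$-trivial classes are realized by $(-1)$-curves \cite[\S3.1]{DM21}. The answer is stated in terms of the standard Cremona transformation, which acts on curve classes by
\begin{equation}\label{cremona}
c\longmapsto(d+2k;m_1+k,\dots,m_4+k,m_5,\dots,m_r),\qquad k=d-m_1-\dots-m_4.
\end{equation}
Given a $K$-trivial class, keep its multiplicities in decreasing order, and apply \eqref{cremona} as long as $d>1$, $m_r\geq0$ and $k<0$. The degree drops each time, so the process stops. We call the result the \emph{reduction} of the class.

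\begin{thm}\label{main}
For a $K$-trivial class $c$ on $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $c$ is the class of a rational curve.
\item[(b)] $c$ is the class of a $(-1)$-curve.
\item[(c)] The reduction of $c$ is $(1;1,1)$, or it satisfies
\begin{equation}\label{reduced}
m_1\geq\dots\geq m_r\geq0,\qquad d\geq m_1+m_2+m_3+m_4,\qquad d>2m_1.
\end{equation}
\end{enumerate}
\end{thm}

For example, if $r\geq8$ and $rm>0$ is even, then the least degree of a rational space curve with multiplicity $m$ at $r$ very general points is exactly $rm/2$.

The classification was known for $r\leq7$, where the only $(-1)$-curves are lines and twisted cubics \cite{DM21}. For $r=8$, Lesieutre and Ottem proved that the $K$-trivial curves form a countably infinite set \cite{LO}. For arbitrary $r$, the Cremona orbit of a line was studied by Laface and Ugaglia \cite{LU}, and characterized numerically in \cite{DM22}. This is the first alternative in (c). The simplest examples outside this orbit are the four rational quartics through eight points \cite{Ko14,DM21}. The inequality $d>2m_1$ appears in \cite{LU} for the orbit of a line, and in \cite[\S2.3]{DM22} as the projection inequality for $(-1)$-curves. Theorem \ref{main} says that it is the only obstruction for a Cremona reduced class with nonnegative multiplicities. We do not prove that \emph{every} $K$-trivial rational curve is a $(-1)$-curve.

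\subsection{The approach by specialization}
We move the points onto an elliptic quartic $E$. A $K$-trivial rational curve is then confined to a quadric containing $E$, and its class determines this quadric up to finitely many choices. This specialization is used in \cite{LU,Ko14,BG,Za}, and it gives Theorem \ref{finite} quickly.

Most of the paper is devoted to the implication (c)$\Rightarrow$(b). There are three steps.

(1) We construct immersed rational curves on an anticanonical surface $(S,E)$ which avoid $E$. They are smoothings of a chain of copies of one nodal cubic. The Weyl group acts by flops on the family of surfaces, and we place each link of the chain in its own flopped model. In this way one chain deforms into many different classes.

(2) These curves have many double points. We show that they embed in an affine line bundle over $S\setminus E$, in which the chain winds like a helix.

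(3) We regard $S$ as a blown up quadric and move the points off the quadric. The affine bundle is a limit of the resulting threefolds, so the curves deform to embedded ones.

Chains of copies of a nodal cubic are due to Bryan and Leung \cite{BL}. Rigid genus zero maps are deformed along Noether--Lefschetz loci of K3 surfaces in \cite{BHT,LL}, and the relation between periods and the Weyl group is classical \cite{Lo}. Detecting a normal bundle through the variation of a divisor class goes back to Clemens \cite{Cl}. We use the form of this argument given by Zahariuc \cite[Theorem 1.1]{Za}.

\subsection{The Gromov--Witten invariants}
Gathmann gave an algorithm for the genus zero invariants of $X$, and left their enumerative meaning open for $r\geq5$ \cite{Ga}. For invariants without insertions we obtain the following.

\begin{cor}
Let $c$ be a primitive $K$-trivial class. Then $\langle\,\rangle^X_{0,c}$ is the number of rational curves of class $c$, each counted with a positive integer multiplicity. It is nonzero if and only if $c$ satisfies condition \textup{(c)}.
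\end{cor}

\begin{proof}
By Theorem \ref{finite}, the components of a genus zero stable map of class $c$ have classes proportional to $c$. As $c$ is primitive, the map is the normalization of a rational curve. So $\overline{\mathcal M}_{0,0}(X,c)$ is a finite scheme. It has the expected dimension, and the invariant is its length.
\end{proof}

\section{Preliminaries}

\subsection{Anticanonical surfaces and their periods}
Let $E\subset\PP^2$ be the smooth cubic $x_2^2=x_1^3+x_1^2+1$. Write $E=\CC/\Lambda$, with coordinate $u$ and with origin the flex $P$ at infinity. For $z\in\CC^n$, $n\geq9$, let $S_z$ be obtained by successively blowing up the points $z_1,\dots,z_n$ on the proper transform of $E$. We keep the name $E$ for this proper transform, and put $U_z=S_z\setminus E$. The corresponding families over $\CC^n$ are $\cS$, $\cE$ and $\cU$.

The class $\beta_0\ell-\sum\beta_ie_i$ on $S_z$ is written $\beta=(\beta_0;\beta_1,\dots,\beta_n)$. It lies in $K^\perp$ if $\sum_{i\geq1}\beta_i=3\beta_0$. In that case we put
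$$\beta(z)=\sum\beta_iz_i,\qquad H_\beta=\{z\in\CC^n:\beta(z)=0\}.$$
The restriction of $\beta$ to $E$ is trivial if and only if $\beta(z)\in\Lambda$. For $\beta\ne0$, a point $z\in H_\beta$ is \emph{generic} if every $\gamma\in K^\perp$ with $\gamma(z)\in\Lambda$ lies in $\QQ\beta$. Very general points of $H_\beta$ are generic.

There is a nowhere vanishing relative $2$-form $\Omega$ on $\cU$, with a simple pole along $\cE$ whose residue is a constant multiple of $du$. We choose the constant so that
\begin{equation}\label{period}
\int_Z\Omega\equiv\beta(z)\pmod\Lambda
\end{equation}
for every $2$-cycle $Z$ in $U_z$ of class $\beta$. This is the usual residue computation: $e_i-e_j$ is represented by the two exceptional curves joined by a tube over a path in $E$, and likewise for $(\ell-e_1-e_2)-e_3$.

The Weyl group $W$ is generated by the reflections in the simple roots $e_i-e_{i+1}$ and $\ell-e_1-e_2-e_3$. It acts on $\CC^n$ by $(w\beta)(wz)=\beta(z)$. Call $z$ \emph{unnodal} if no $W$-translate of a simple root restricts trivially to $E$. For such $z$ there is an isomorphism $S_z\cong S_{wz}$ which acts as $w$ on classes and as a translation on $E$. For the reflection in $\ell-e_1-e_2-e_3$ it is the quadratic transformation centred at $z_1,z_2,z_3$, normalized to translate $E$ by $(z_1+z_2+z_3)/3$. If $\beta^2\geq0$, generic points of $H_\beta$ are unnodal.

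Let $\cC$ be the set of $\beta\in K^\perp$ such that all $W$-translates of $\beta$ have nonnegative multiplicities. It is the set of lattice points of a $W$-invariant convex cone. Call $\beta\in K^\perp$ \emph{standard} if $\beta_1\geq\dots\geq\beta_n\geq0$ and $\beta_0\geq\beta_1+\beta_2+\beta_3$. An example is $\delta=(3;1^9)$.

\begin{lem}\label{cone}
The elements of $\cC$ are the $W$-translates of the standard classes. They satisfy $\beta^2\geq0$.
\end{lem}

\begin{proof}
A translate of $\beta\in\cC$ of least degree is standard after reordering. Conversely, if $\beta$ is standard, then $w\beta-\beta$ is a nonnegative combination of simple roots \cite[Proposition 3.12]{Kac}. Thus $w\beta\cdot e_n\geq0$ for all $w$, and $\beta\in\cC$. Finally, a standard class satisfies
$$\beta^2\geq\beta_0(\beta_0-3\beta_3)-\beta_1(\beta_1-\beta_3)-\beta_2(\beta_2-\beta_3)\geq0,$$
because $\beta_0-3\beta_3\geq(\beta_1-\beta_3)+(\beta_2-\beta_3)$.
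\end{proof}

\subsection{Good maps}
A \emph{tree} is a compact connected nodal curve of arithmetic genus zero. A map from a tree $T$ to a complex manifold $M$ is \emph{unramified} if it is locally an embedding. It then factors as an embedding $T\subset Y$ followed by a local isomorphism $Y\to M$. We call the germ of $Y$ along $T$ the \emph{\'etale neighbourhood} of the map.

\begin{lem}\label{deform}
Let $\cY\to(B,b)$ be a smooth family of complex surfaces over a germ of $\CC^n$, with a nowhere vanishing relative holomorphic $2$-form $\Omega$. Let $T\subset Y_b$ be a tree. Suppose that the integral of $\Omega$ over the parallel transport of $[T]$ is a nonzero linear function on $B$. Then $T$ extends uniquely to a flat family of trees over the zero locus of this function.
\end{lem}

\begin{proof}
The normal bundle of $T$ in $Y_b$ is $\omega_T$, which has $h^0=0$ and $h^1=1$. The germ of the relative Douady space at $T$ is therefore a subspace of $B$ defined by one equation. The integral of $\Omega$ over a holomorphic curve is zero, so this subspace is supported on the given hyperplane. By dimension, its support is the whole hyperplane.
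\end{proof}

Let $S$ be a rational surface with a smooth anticanonical curve $E$, and let $U=S\setminus E$. A class $\eta\in\mathrm H^1(S,\OO(E))$ restricts to $\mathrm H^1(U,\OO)$, and so defines a principal $\CC$-bundle $U^\eta\to U$. A map from a tree to $U$ lifts to $U^\eta$, uniquely up to adding a constant. We call the map \emph{good} if it is unramified and its lift is injective for some $\eta$.

\begin{lem}\label{eta}
Let $S\to S'$ be the contraction of an exceptional curve $e$, and put $U'=U\setminus e$. There is an exact sequence
$$\CC\longrightarrow\mathrm H^1(S,\OO(E))\longrightarrow\mathrm H^1(S',\OO(E))\longrightarrow0,$$
compatible with restriction to $U'$. Let $\eta_e$ be the image of $1$. In the resulting trivialization of $U^{\eta_e}$ over $U'$, the lift of a map $\PP^1\to U$ of degree one on $e$ is a rational function of degree one. In particular, this lift is injective.
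\end{lem}

\begin{proof}
Use $0\to\OO(E)\to\OO(E+e)\to\OO_e\to0$, whose middle term is pulled back from $S'$. The local sections of $U^{\eta_e}$ are the meromorphic functions with a prescribed, nowhere vanishing, simple polar part along $e$.
\end{proof}

\begin{lem}\label{open}
Let $\beta\neq0$ and $z\in H_\beta$. A good map $T\to U_z$ of class $\beta$ deforms to a good map $T_{z'}\to U_{z'}$ for all $z'\in H_\beta$ near $z$.
\end{lem}

\begin{proof}
Apply Lemma \ref{deform} and \eqref{period} to the \'etale neighbourhood of $T\to\cU$. The class $\eta$ extends to the family, since $\mathrm H^2(S_z,\OO(E))=0$. The lift extends, since $\mathrm H^1(T,\OO)=0$. Being an embedding is an open condition.
\end{proof}

\subsection{The Weyl group near the most degenerate surface}
Assume $n\geq10$, and restrict $\cS$ to the germ of $\CC^n$ at $0$. On $S_0$ the simple roots are the classes of $(-2)$-curves. They form a tree $R\subset U_0$. A class $\eta\in\mathrm H^1(\cS,\OO(\cE))$ defines a bundle $\cU^\eta\to\cU$, and the preimage of $R$ in it is the disjoint union of the lifts of $R$.

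\begin{lem}\label{flop}
Given $\eta$ and $w\in W$, there are a class $\eta_w\in\mathrm H^1(\cS,\OO(\cE))$, a bimeromorphic bundle map $\Phi_w:\cU^\eta\dashrightarrow\cU^{\eta_w}$ over $z\mapsto wz$, and an isomorphism $\iota_w:U_0^\eta\to U_0^{\eta_w}$ of bundles over $U_0$, with the following properties.
\begin{enumerate}
\item Over an unnodal $z$, the map $\Phi_w$ is an isomorphism covering $U_z\cong U_{wz}$.
\item At points of $U_0^\eta$ not over $R$, it is a local isomorphism extending $\iota_w$.
\item Let $\xi_k$ be points over unnodal parameters which converge to a point $\xi$ over $R$. Then a subsequence of $\Phi_w(\xi_k)$ converges to a point on the lift of $R$ through $\iota_w(\xi)$. The same holds for $\Phi_w^{-1}$ and $\iota_w^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
These properties are stable under composition, so let $w$ be a simple reflection. We construct a proper map $p:\cS\to\overline\cS$ which contracts $(-2)$-curves in fibres to Du Val points, and a lift $\overline w$ of $w$ to $\overline\cS$ which is the identity on the central fibre.

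If $w$ exchanges $i$ and $i+1$, replace these two blowups by the blowup of the length two subscheme $z_i+z_{i+1}$ of $E$. The resulting family $\overline\cS$ is symmetric in $z_i$ and $z_{i+1}$.

For the remaining reflection, first blow up only $z_1,z_2,z_3$. The conics through the subscheme $z_1+z_2+z_3$ of $E$ define a birational map of the plane for every $z$. It is linear if the subscheme lies on a line. We normalize it to translate $E$ by $(z_1+z_2+z_3)/3$, so that it is the identity for $z=0$. The induced self-map of the family of weak del Pezzo surfaces is an isomorphism on a general fibre and birational on every fibre. It is thus an isomorphism in codimension one, and it induces an automorphism of the relative anticanonical model. This automorphism respects the remaining centres on $\cE$. Blowing them up gives $\overline\cS$ and $\overline w$.

In both cases $p$ is an isomorphism near $\cE$ and near $S_0\setminus R$, and $Rp_*\OO=\OO$. So $\eta=p^*\overline\eta$ for a class $\overline\eta$ on $\overline\cS$. Put $\eta_w=p^*\overline w_*\overline\eta$. Then $\overline w$ lifts to an isomorphism between the bundles of $\overline\eta$ and $\overline w_*\overline\eta$. This induces $\Phi_w$, and its restriction to the central fibre pulls back to $\iota_w$. Properties (1) and (2) follow. Property (3) holds because $p$ is proper and its fibres over $p(R)$ are connected subsets of $R$.
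\end{proof}

\section{Rational curves disjoint from an anticanonical curve}

In this section $n\geq10$. A nonzero class $\beta\in K^\perp$ with $\beta^2\geq0$ is \emph{realized} if there is a good map $f:\PP^1\to U_z$ of class $\beta$ for some generic $z\in H_\beta$. This property is $W$-invariant. Our aim is the following statement.

\begin{thm}\label{surface}
Every nonzero $\beta\in\cC$ is realized, except possibly if $\beta=N\gamma$ with $\gamma\in W\delta$ and $N\geq2$. In that case there are a generic $z\in H_\beta$ and a good map to $U_z$ from a chain of $N$ copies of $\PP^1$, which restricts to the same map of class $\gamma$ on each copy.
\end{thm}

The induction will use the conic bundle $|\ell-e_1|$. For unnodal $z$, its reducible fibres are $(\ell-e_1-e_j)+e_j$ for $j\geq2$. We say that $\beta$ is \emph{simply realized} if $f$ can be chosen so that each reducible fibre pulls back to a reduced divisor on $\PP^1$.

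A class $\beta\in K^\perp$ is determined by its fibre degree $b=\beta_0-\beta_1$ and its \emph{entries} $\beta_2,\dots,\beta_n$, since
\begin{equation}\label{entries}
\beta_2+\dots+\beta_n=3b+2\beta_1.
\end{equation}
We single out two kinds of \emph{basic} classes.

$\bullet$ Type 2: $b=2$, exactly eight entries are $1$, and the others are $0$ or $2$.

$\bullet$ Type 3: $b=3$, exactly nine entries lie in $\{1,2\}$, and the others are $0$. By \eqref{entries}, the number of twos is even.

The reflection in $\ell-e_1-e_i-e_j$ fixes $\ell-e_1$ and replaces $(\beta_i,\beta_j)$ by $(b-\beta_j,b-\beta_i)$. Using these reflections and then a permutation, we find for each basic class $\gamma$ an element $w\in W$ such that
\begin{equation}\label{model}
w\gamma=\delta,\qquad w(\ell-e_1)=\ell-e_i\ \text{ for some } i.
\end{equation}

\subsection{Chains of nodal cubics}

\begin{prop}\label{chain}
Let $\beta=\gamma_1+\dots+\gamma_N$ with $\gamma_a\in W\delta$. If $N=1$ or the $\gamma_a$ are not all equal, then $\beta$ is realized. If in addition the $\gamma_a$ are basic, then $\beta$ is simply realized. If the $\gamma_a$ are all equal, then there is a chain as in Theorem \ref{surface}.
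\end{prop}

\begin{proof}
\emph{The central chain.} The nodal cubic $x_2^2=x_1^3+x_1^2$ is smooth at $P$, and has ninefold contact with $E$ there. Its proper transform $\Gamma\subset U_0$ has class $\delta$ and meets $R$ in one point. Let $T_0$ be a chain of $N$ copies of the normalization of $\Gamma$, in which the second preimage of the node on each copy is glued to the first preimage on the next. The map $f_0:T_0\to U_0$ is unramified.

After the first nine blowups $\Gamma$ is linearly equivalent to $E$. The sequence $0\to\OO\to\OO(E)\to\OO_\Gamma\to0$ on that surface identifies $\mathrm H^1(\OO(E))$ with $\mathrm H^1(\OO_\Gamma)$. By Lemma \ref{eta} and base change, there is $\eta\in\mathrm H^1(\cS,\OO(\cE))$ whose restriction to $\Gamma$ is nonzero. Now $T_0$ is part of the universal cover of $\Gamma$, and the generating deck transformation shifts a lift to $U_0^\eta$ by a nonzero constant. So the lift $\tilde f_0:T_0\to U_0^\eta$ is injective.

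\emph{The deformation.} Choose $w_a$ with $w_a\gamma_a=\delta$. Let $\cY_a\to\cU$ be the \'etale neighbourhood of the normalization of $\Gamma$. We regard it as the family over $(\CC^n,0)$ whose fibre over $z$ maps to $U_{w_az}$. By Lemma \ref{flop}(2), the map underlying $\Phi_{w_{a+1}}\Phi_{w_a}^{-1}$ is an isomorphism near the node of $\Gamma$, and it is the identity on the central fibre. Use it to plumb $\cY_a$, at the second preimage of the node, to $\cY_{a+1}$, at the first. We obtain the germ of a smooth family of surfaces $\cY$ along $T_0$.

The gluing maps preserve $\Omega$, since they come from isomorphisms which translate $E$. The integral of $\Omega$ over $[T_0]$ is $\sum\delta(w_az)=\beta(z)$. By Lemma \ref{deform}, $T_0$ extends to trees $T_z\subset Y_z$ for small $z\in H_\beta$. If $z$ is generic, the isomorphisms $U_{w_az}\cong U_z$ give a local isomorphism $Y_z\to U_z$. We obtain an unramified map $f_z:T_z\to U_z$ of class $\sum w_a^{-1}\delta=\beta$.

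\emph{The map $f_z$ is good.} The bundles $\cU^{\eta_{w_a}}$ glue to a bundle over $\cY$. Through the maps $\iota_{w_a}$, the lift $\tilde f_0$ is a section of this bundle over $T_0$. It extends to the family of trees, and gives lifts $\tilde f_z:T_z\to U_z^\eta$ for generic $z$.

Suppose that there are generic parameters $z^{(k)}\to0$ and distinct points $s_k,t_k\in T_{z^{(k)}}$ with the same image $\xi_k\in\cU^\eta$. We may assume that $s_k\to s$ and $t_k\to t$ in $\cY$. If $s$ lies on the $a$th link, then $\Phi_{w_a}(\xi_k)\to\iota_{w_a}\tilde f_0(s)$. By Lemma \ref{flop}, a subsequence of $\xi_k$ has a limit. This limit is $\tilde f_0(s)$ if $f_0(s)\notin R$, and otherwise lies on the lift of $R$ through $\tilde f_0(s)$. The same applies to $t$. As $\Gamma$ meets $R$ in one point, we get $\tilde f_0(s)=\tilde f_0(t)$, so $s=t$. But $\cY_a\to\cU$ is injective near $s$, which forces $s_k=t_k$ for large $k$. This contradiction shows that $f_z$ is good for all small generic $z$.

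\emph{The components of $T_z$.} If the $\gamma_a$ are all equal, we may assume that $\gamma_a=\delta$ and $w_a=1$. Each link then extends over $H_\beta=H_\delta$. By uniqueness, $T_z$ is the union of these extensions, as required.

If they are not all equal, then $\beta^2>0$ by the Hodge index theorem, and no $\gamma_a$ is proportional to $\beta$. Choose a real linear form which vanishes on $\beta$ but on no $\gamma_a$, and list first the $\gamma_a$ on which it is positive. With this order, $\gamma_1+\dots+\gamma_a\notin\QQ\beta$ for $0<a<N$. If the $a$th node survived in $T_z$, this class would contain a curve disjoint from $E$, which is impossible for generic $z$. Hence $T_z\cong\PP^1$.

\emph{The reducible fibres.} Suppose that the $\gamma_a$ are basic, and choose the $w_a$ as in \eqref{model}. Fix $a$ and put $\zeta=w_az$. On $S_\zeta$, each reducible fibre is a subdivisor of the total transform of the line through two points $\zeta_i,\zeta_j$. We show that the equation of such a line has simple zeros on $T_z\cap\cY_a$.

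The line tends to the line at infinity, which meets the nodal cubic only at $P$, with multiplicity three. So there are three zeros, counted with multiplicity, and they map near $P$. Extend $u$ to coordinates $(u,v)$ on the plane at $P$, with $E=\{v=0\}$. A chart of the ninth blowup has coordinates $(u,\kappa)$, where
$$v=\kappa\,(u-\zeta_1)\cdots(u-\zeta_9).$$
The later centres lie on $\kappa=0$, while $\Gamma$ is a graph over the $u$-axis on which $\kappa\neq0$. Thus $T_z$ is locally the graph of a holomorphic function $\kappa(u,z)$. On it, the equation of the line is
$$(\text{unit})\cdot(u-\zeta_i)(u-\zeta_j)(u+\zeta_i+\zeta_j)+O(v).$$
Put $z=\epsilon z^\circ$ with $z^\circ\in H_\beta$ very general, and $u=\epsilon u'$. After division by $\epsilon^3$, this function tends to a cubic in $u'$ with roots $\zeta_i^\circ$, $\zeta_j^\circ$ and $-\zeta_i^\circ-\zeta_j^\circ$. The equation $w_a\beta$ of the hyperplane containing $\zeta^\circ$ has at least nine nonzero coefficients, because $w_a\beta-\delta\in\cC$. So the three roots are distinct. For very general small $\epsilon$, the point $z$ is generic and all the zeros are simple.
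\end{proof}

\subsection{Two further constructions}

\begin{lem}\label{split}
Let $i,j\geq2$ be distinct, and let $e$ be $e_i$ or $\ell-e_1-e_i$. If $\beta'$ is simply realized, $\beta'_j=0$ and $0\leq k\leq\beta'\cdot e$, then $\beta=\beta'+k(e-e_j)$ is simply realized.
\end{lem}

\begin{proof}
We have $\beta^2\geq\beta'^2\geq0$, and we may assume $j=n$. Let $f$ simply realize $\beta'$. Its image misses $e_n$. Contract $e_n$ and blow up the point $e\cap E$ instead. This replaces $z_n$ by $z_i$ or by $-z_1-z_i$, so the new parameter $z$ lies in $H_\beta$. By Lemma \ref{eta}, $f$ is still good on $S_z$, say with respect to $\eta$.

The proper transform of $e$ is a $(-2)$-curve $A\subset U_z$. The map $f$ meets $A$ transversally at $\beta'\cdot e$ points of $\PP^1$. Attach a copy of $A$ at $k$ of them. This gives an unramified map $T\to U_z$ of class $\beta$.

Fix lifts $\tilde f$ of $f$ and $\sigma$ of $A$. For $t\in f^{-1}(A)$, put $h(t)=\tilde f(t)-\sigma(f(t))\in\CC$. The lift of $T$ is injective if the numbers $h(t)$ are distinct. They are distinct for points with the same image in $A$, since $\tilde f$ is injective. By Lemma \ref{eta}, adding $\lambda\eta_{e_n}$ to $\eta$ leaves $\tilde f$ unchanged and adds to $\sigma$ the multiple $\lambda g$ of a degree one function $g$ on $A$. For general $\lambda$, all the $h(t)$ become distinct. So $T\to U_z$ is good.

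Deform it to a generic parameter by Lemma \ref{open}. No copy of $A$ survives as a component, since $e-e_n\notin\QQ\beta$. The new source is therefore $\PP^1$. Finally, consider the map from $T$ to the base of the conic bundle. Over a small disc around the image of a reducible fibre, each connected component of the preimage has degree one. This persists under deformation, so the new map is unramified over smaller discs. These contain the images of all the new reducible fibres.
\end{proof}

\begin{lem}\label{ones}
A standard class with $\beta_3=1$ is realized.
\end{lem}

\begin{proof}
Blow up two general points $z_1,z_2$ of $E$. Take $\beta_1$ general lines through $z_1$, $\beta_2$ through $z_2$, and $\beta_0-\beta_1-\beta_2\geq1$ further general lines. Form a tree by attaching all the others to one line of the last kind. Its components are free, so it can be smoothed \cite[II.7.6]{Ko96}. A nearby smoothing is unramified and crosses $E$ transversally at distinct points, different from $z_1$ and $z_2$.

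Blow up these points, and further general points of $E$ if needed. We obtain an unramified map $\PP^1\to U_z$ of class $\beta$. It has degree one on $e_3$, so it is good by Lemma \ref{eta}. After changing $z_3$ by an element of $\Lambda$, we have $z\in H_\beta$. Now apply Lemma \ref{open}.
\end{proof}

\subsection{Decomposing standard classes}
We will use the following fact twice. A vector of integers in $[0,N]$ with sum $qN$ is a sum of $N$ vectors of zeros and ones, each with $q$ ones. To see this, list each index as often as its entry, and deal out the list cyclically.

\begin{lem}\label{peel}
Let $\beta$ be standard with $\beta_3\geq2$. Let $y\geq0$ be the least integer such that $y\equiv b\pmod2$ and $b-3y\leq2\beta_1$, and put $x=(b-3y)/2$. Then one of the following holds.
\begin{enumerate}
\item $x=0$, $y\geq2$ and $\beta_1=2$.
\item $x\geq1$, and $\beta$ is the sum of $y$ classes of type $3$ with entries in $\{0,1\}$ and a class $\rho$ of fibre degree $2x$, whose entries satisfy
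\begin{equation}\label{rho}
0\leq\rho_j\leq2x,\qquad\sum_{j\geq2}\min(\rho_j,2x-\rho_j)\geq8x.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We have $x\leq\beta_1$ and $b\geq\beta_2+\beta_3\geq4$. If $y\leq1$, it follows that $x\geq1$. If $y\geq2$, minimality gives $x\geq\beta_1-2$. So either (1) holds or $x\geq1$, which we now assume.

All sums below run over $j\geq2$, and $t_+=\max(t,0)$. For any choice of the $y$ classes, we have $\sum\rho_j=6x+2\beta_1$. The second condition in \eqref{rho} is thus equivalent to
\begin{equation}\label{excess}
\sum(\rho_j-x)_+\leq\beta_1-x.
\end{equation}

If $y=0$, take $\rho=\beta$. Only $\beta_2$ can exceed $x$, and $\beta_2\leq\min(\beta_1,2x)$.

If $y=1$, then $\beta_{10}\geq1$, since otherwise $\beta$ would be a multiple of $\delta$ and $b$ would be even. Subtract $1$ from $\beta_2,\dots,\beta_{10}$. Then $\rho_2\leq b-\beta_3-1\leq2x$, and $\beta_j\leq x+1\leq2x$ for $j\geq3$. If $n\geq11$ and $\beta_{11}=x+1$, then $\rho_3=\dots=\rho_{10}=x$, which gives \eqref{rho}. Otherwise only $\rho_2$ can exceed $x$, and \eqref{excess} holds.

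If $y\geq2$, then $\beta_j-y\leq x$ for all $j$, and $\sum\beta_j\geq9y+8x$. It follows that $\sum\min(y,\beta_j)\geq9y$: either nine entries are at least $y$, or truncation loses at most $8x$. Among the integer vectors with $0\leq k_j\leq\min(y,\beta_j)$ and $\sum k_j=9y$, choose one which minimizes $\sum\rho_j^2$, where $\rho_j=\beta_j-k_j$. It is a sum of $y$ vectors with nine ones.

There is nothing more to prove unless the largest entry $\rho_j$ exceeds $x$. Then $k_j<y$, so $k_l>0$ for at least nine indices $l\neq j$. For these, minimality gives $\rho_l\geq\rho_j-1\geq x$. Hence ten entries of $\rho$ are at least $x$, and
$$\sum(\rho_l-x)_+\leq6x+2\beta_1-10x\leq\beta_1-x\leq2,$$
where we used $\beta_1-x\leq2\leq2x$. If $\rho_j\geq x+2$, the left side would be at least $11$. So $\rho_j\leq x+1\leq2x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Multiples of elements of $W\delta$ are covered by Proposition \ref{chain}. By Lemmas \ref{cone} and \ref{ones}, we may assume that $\beta$ is not such a multiple, and is standard with $\beta_3\geq2$. We treat the two cases of Lemma \ref{peel}.

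\emph{Case} (1). The entries are at most $2$, and their sum is $9y+4\geq22$. If fewer than four entries equal $2$, we replace two ones by a two and a zero, and repeat. By Lemma \ref{split} with $e=e_i$, it suffices to simply realize the resulting class.

Set aside four twos. The other entries have sum $M=9y-4$. Divide $\{1,\dots,M\}$ into $y$ intervals of lengths $7,7,9,\dots,9$. Assign to the $s$th remaining two the numbers $s$ and $s+\lceil M/2\rceil$, which lie in different intervals. Assign the unused numbers to the ones. Each interval now determines a vector of zeros and ones. Adjoin two of the reserved twos to each of the first two vectors. This writes our class as a sum of $y$ classes of type 3, of which the first two are different. Proposition \ref{chain} applies.

\emph{Case} (2). Let $\nu$ be the number of odd entries of $\rho$. It is even. Suppose first that $\nu\leq8x$. By \eqref{rho}, there are integers
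$$0\leq k_j\leq\min(\rho_j,2x-\rho_j),\qquad k_j\equiv\rho_j\pmod2,\qquad\sum k_j=8x.$$
Write $(k_j)$ as a sum of $x$ vectors with eight ones. For each $j$, exactly $x-k_j$ of them vanish in position $j$, and we insert a two there in $(\rho_j-k_j)/2$ of these. This writes $\rho$ as a sum of $x$ classes of type 2. So $\beta$ is a sum of basic classes, and Proposition \ref{chain} applies.

If $\nu>8x$, then $\nu\geq10$, and one of the following two operations lowers $\nu$ by two.

$\bullet$ Suppose that a summand of type 3 has a one in a position $i$ where $\rho_i$ is odd. It has a zero in some position $j$ where $\rho_j$ is odd. Move its one from $i$ to $j$, and replace $(\rho_i,\rho_j)$ by $(\rho_i+1,\rho_j-1)$. The class $\beta$ is unchanged.

$\bullet$ Otherwise choose two odd entries $\rho_i\geq\rho_j$. They equal $\beta_i$ and $\beta_j$. Replace them by $\beta_i-\beta_j$ and $0$. The new total class is $\beta'=\beta-\beta_j(e-e_j)$, with $e=\ell-e_1-e_i$, and $\beta'\cdot e=b-\beta_i+\beta_j\geq\beta_j$. By Lemma \ref{split}, it suffices to simply realize $\beta'$.

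Both operations preserve \eqref{rho}, because at least $8x$ odd entries remain. We arrive at $\nu=8x$, and hence at a sum of basic classes. If these are all equal, then $y=0$ and $\nu\leq8$, so there is only one summand. In every case the final class is simply realized, by Proposition \ref{chain}.
\end{proof}

\section{Multiple points on an elliptic quartic}

Let $E\subset\PP^3$ be a smooth elliptic quartic, with origin chosen so that plane sections have sum zero. Let $X_0$ be the blowup of $\PP^3$ at distinct points $p_1,\dots,p_r\in E$. The quadrics $Q_t$ containing $E$ are smooth along $E$, and the singular ones are cones. Their proper transforms $S_t$ form a pencil in $|-\frac12K_{X_0}|$, whose base locus is the proper transform of $E$.

If $Q_t$ is smooth, its two rulings cut out divisors on $E$ with sums $\pm A_t$. The point $A_t$ determines $Q_t$, which is swept out by the corresponding secant lines. We write $(a,b;m)$ for the class on $S_t$ of bidegree $(a,b)$ and multiplicities $m_i$. If $\sum m_i=2(a+b)$, this class is trivial on $E$ if and only if
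\begin{equation}\label{abel}
(a-b)A_t=\sum m_ip_i.
\end{equation}

\begin{lem}\label{special}
Assume that $p_1,\dots,p_r$ are linearly independent over $\ZZ$. Every rational curve $C\subset X_0$ has $K_{X_0}\cdot C\leq0$. If equality holds, then $C$ is disjoint from $E$ and lies on a unique $S_t$, where $t$ belongs to a finite set depending only on the class of $C$. This class is that of a line through two of the points, or it satisfies $2m_i<d$ for all $i$. Two such curves on the same $S_t$ have proportional classes.
\end{lem}

\begin{proof}
Since $C\neq E$, a general $S_t$ does not contain $C$, and $S_t\cdot C\geq0$. If equality holds, then $C$ misses $E$ and lies on a unique $S_t$. It is not contained in an exceptional divisor, so $d>0$, and its image in $Q_t$ cuts out $\sum m_ip_i$ on $E$.

If $Q_t$ were a cone, twice this image would be cut out by a surface. Then $2\sum m_ip_i=0$, contrary to the assumption. So $Q_t$ is smooth and \eqref{abel} holds, with $a\neq b$ and $a+b=d$. This leaves finitely many possibilities for $A_t$. If $d>1$, intersecting with the rulings through $p_i$ gives $m_i\leq\min(a,b)<d/2$. If a second curve on $S_t$ has class $(a',b';m')$, then \eqref{abel} gives $(a'-b')m=(a-b)m'$.
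\end{proof}

\begin{prop}\label{lift}
Let $p_1,\dots,p_r$ be any distinct points of $E$, and let $S$ be the proper transform of a smooth quadric $Q\supset E$. Let $f:T\to S\setminus E$ be a good map of class $(a,b;m)$, with $a\neq b$. Then the normal bundle $\NN$ of $f$ in $X_0$ has no cohomology, so $f$ deforms uniquely with the points. For a suitable deformation $p_i(s)$ of the points, the deformed maps $f_s:T_s\to X_s$ are embeddings for all small $s\neq0$.
\end{prop}

\begin{proof}
The normal bundle of $S$ in $X_0$ is $\OO_S(E)$, so there is an exact sequence
$$0\longrightarrow\omega_T\longrightarrow\NN\longrightarrow\OO_T\longrightarrow0.$$
Thus $\chi(\NN)=0$. A nonzero section of $\NN$ would map to a nonzero constant. It would give a first order deformation of $f$ into the surfaces $S_t$, in which $t$ varies nontrivially. The pushforward of the deformed curve is a relative Cartier divisor of class $(a,b;m)$, disjoint from $E$. So \eqref{abel} would hold to first order in $t$. But the derivative of $A_t$ is nonzero, since $t\mapsto A_t$ is a local section of the morphism $E\to\PP^1$ which sends $A_t$ to $t$. As $a\ne b$, this proves the first assertion.

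Let $\cX$ be the blowup of $\PP^3\times\Delta$ along sections $p_i(s)$, where $\Delta$ is a disc. Consider the extension
\begin{equation}\label{ext}
0\longrightarrow\OO_S(E)\longrightarrow\NN_{S/\cX}\longrightarrow\OO_S\longrightarrow0.
\end{equation}
Away from the exceptional curves $F_i\subset S$, it is split by $\partial/\partial s$. Near $F_i$, it is split by $\partial/\partial s+p_i'(s)$. Up to sign, its class is therefore the image of the normal components of the vectors $p_i'(0)$ under the coboundary map of
$$0\longrightarrow\OO_S(E)\longrightarrow\OO_S\Big(E+\sum F_i\Big)\longrightarrow\bigoplus\OO_{F_i}\longrightarrow0.$$
The middle term is the pullback of $\OO_Q(2)$, which has $\mathrm H^1=0$. So we can choose the sections to make the class of \eqref{ext} any $\eta\in\mathrm H^1(S,\OO(E))$. Take one for which the lift of $f$ is injective.

Blow up $S$ in $\cX$ and remove the proper transform of $X_0$. The resulting family $\cX'$ agrees with $\cX$ over $s\neq0$. Its central fibre is the preimage of $1$ in \eqref{ext}, which over $U=S\setminus E$ is $U^\eta$. The ideal of $S$ pulls back to $(s)$ on the total space of the curves $T_s$, so the family $f_s$ lifts to $\cX'$. At $s=0$ this is a lift of $f$ to $U^\eta$, hence an embedding. The nearby maps are embeddings as well.
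\end{proof}

To connect this with Section 3, put $n=r+1$. Suppose that the $z_i$ are distinct in $E$, and that no $z_j$ with $j\geq3$ lies on the line through $z_1$ and $z_2$. Contracting $\ell-e_1-e_2,e_3,\dots,e_n$ presents $S_z$ as the blowup of a smooth quadric at $r$ distinct points of an elliptic quartic. In these terms, with $d=a+b$,
\begin{equation}\label{dictionary}
(a,b;m)=(d-m_1;\ a-m_1,\ b-m_1,\ m_2,\dots,m_r).
\end{equation}
Permutations of $m_1,\dots,m_r$ act through $W$.

\begin{lem}\label{numerical}
Let $r\geq9$, and let $(d;m)$ be a $K$-trivial class which satisfies \eqref{reduced} and is not of the form $(4N;N^8)$. Put $b=\lfloor(d-1)/2\rfloor$ and $a=d-b$. Then $(a,b;m)\in\cC$.
\end{lem}

\begin{proof}
We have $m_1\leq b<a$, so the multiplicities in \eqref{dictionary} are nonnegative. If $m_2+m_3\leq b$, then each of
$$(a-m_1)+(b-m_1)+m_2,\qquad(a-m_1)+m_2+m_3,\qquad m_2+m_3+m_4$$
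is at most $d-m_1$. The class is then standard after reordering.

Suppose that $m_2+m_3>b\geq m_4+m_5$, and put $q=d-m_1-m_2-m_3\geq m_4$. The quadratic transformation at the points of multiplicities $a-m_1$, $m_2$, $m_3$ gives, up to order,
$$(b+q;\ q,\ b-m_3,\ b-m_2,\ b-m_1,\ m_4,\dots,m_r).$$
Any two multiplicities other than the first have sum at most $b$. So any triple containing $q$ or some $m_j$ has sum at most $b+q$. The remaining triple has sum $3b-d+q\leq b+q$. This class is again standard after reordering.

Finally, suppose that $m_4+m_5>b$. Then $m_4+m_5\geq d/2$, and \eqref{reduced} forces $d=4N$ and $m_1=\dots=m_5=N$. Since $m\neq(N^8)$, we have $N\geq2$, and $m$ is majorized by $(N^7,N-1,1)$. So $m$ lies in the convex hull of the permutations of this vector. It remains to note that
$$(2N+1,2N-1;N^7,N-1,1)=(5,3;2^7,1,1)+(N-2)\delta,$$
and that $(5,3;2^7,1,1)$ is, up to order, the plane class $(6;3,2^6,1^3)$. Three quadratic transformations take this to $(5;2^5,1^5)$, $(4;2^2,1^8)$ and $\delta$.
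\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Consider the family of blowups over the space of $r$ distinct points of $\PP^3$. For a nonzero class $c$, let $Z_c$ be the union of the images of the genus zero stable maps of class $c$. It is closed in the total space, and hence proper over the base. We examine its fibre in the threefold $X_0$ of Lemma \ref{special}.

If $K\cdot c>0$, the fibre is empty. If $K\cdot c=0$, all components of a stable map of class $c$ are $K$-trivial. By connectedness they lie on one $S_t$, so their classes are proportional to $c$. The fibre of $Z_c$ therefore lies in finitely many of the irreducible surfaces $S_t$. It is closed and misses $E$, so it has dimension at most one; compare \cite[Lemma 2.1]{Za}. For the same reasons, the fibres of $Z_c$ and $Z_{c'}$ are disjoint if $c$ and $c'$ are $K$-trivial and not proportional. The fibre of $Z_c$ is empty unless $2m_i<d$ for all $i$, or $c=(d;d,d)$ up to order.

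By properness and semicontinuity, these countably many statements hold for very general points. An irreducible curve of class $(d;d,d)$ is a line, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Cremona transformation at $p_1,\dots,p_4$ induces a birational map from $X$ to another very general blowup. It is an isomorphism outside the six lines joining the four points, and it acts by \eqref{cremona} on curves disjoint from these lines \cite{LU}. By Theorem \ref{finite}(2), every other $K$-trivial rational curve is disjoint from them. Each step of the reduction relates a class of degree greater than one to its transform. Neither is the class of one of the six lines, because \eqref{cremona} sends such a class to degree $-1$. So each step preserves (a) and (b), in both directions.

The implication (a)$\Rightarrow$(c) now follows from Theorem \ref{finite}(3), and (b)$\Rightarrow$(a) is trivial. A line through two of the points is a $(-1)$-curve. It remains to prove (b) for a class $c$ satisfying \eqref{reduced}. A $(-1)$-curve deforms with the points, so it is enough to find one for a single configuration.

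Suppose that $c=(4N;N^8)$. Take $r=8$, $n=9$ and $\beta=(2N+1,2N-1;N^8)$, so that $\beta^2=-2$. For generic $z\in H_\beta$, the surface $S_z$ is a blown up quadric as above. The line bundle $L$ of class $\beta$ is trivial on $E$, and $h^2(L(-E))=h^0(L^{-1})=0$. Hence $\mathrm H^1(L)$ surjects onto $\mathrm H^1(\OO_E)$. Since $\chi(L)=h^2(L)=0$, the class $\beta$ is effective.

As $E$ is nef, each component of a divisor in $|L|$ is equal to $E$ or disjoint from it. Components of the second kind have classes in $\ZZ\beta$, by genericity. Since the class of $E$ is not proportional to $\beta$, there are none of the first kind. The divisor is therefore integral, of arithmetic genus zero, and disjoint from $E$. Its inclusion is good, and Proposition \ref{lift} gives the required $(-1)$-curve.

In all other cases take $r\geq9$, and let $\beta=(a,b;m)\in\cC$ be the class of Lemma \ref{numerical}. If $\beta$ is realized, Proposition \ref{lift} again gives a $(-1)$-curve of class $c$. Otherwise $\beta=N\gamma$ as in Theorem \ref{surface}. Here $N$ divides $a-b\in\{1,2\}$, so $N=2$. Proposition \ref{lift} deforms the chain of two copies to an embedded tree $T_s\subset X_s$ whose normal bundle has no cohomology.

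If $T_s$ were reducible, its two components would be deformations of the same map of class $\gamma$. That map deforms uniquely, by Proposition \ref{lift} applied to $\gamma$. The two components would then have the same image, although $T_s$ is embedded. Hence $T_s\cong\PP^1$, and it is a $(-1)$-curve of class $c$.
\end{proof}

\end{document}
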